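\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}

\begin{document}

\title[Anisotropic expanding curvature flows]{A short proof of convergence for a class of anisotropic expanding curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convergence theorems of Sheng and Yi for the expansion of convex hypersurfaces in $\R^{n+1}$ with speed $fu^\alpha\sigma_k^\beta$. Here $u$ is the support function and $\sigma_k$ is the $k$-th elementary symmetric function of the principal radii. A barrier on a single time slice replaces the gradient estimate, and the hypothesis on $f$ enters the curvature estimate through a weighted geometric mean. The Alexandrov--Fenchel inequality is not used. The proof works for $\beta>0$ and $\alpha\le\min\{0,1-k\beta\}$, and it gives exponential convergence, also in the scale-invariant case $\alpha=1-k\beta$.
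\end{abstract}

\maketitle

\section{Introduction}

Convex hypersurfaces expanding by a function of their principal radii become round under quite general conditions; see Urbas \cite{Urb91}, Chow and Tsai \cite{CT97} and Gerhardt \cite{Ger14}. If the speed also depends on the normal and on the support function, the expected limits are solutions of the $L_p$ Christoffel--Minkowski problem. For $p\ge k+1$ this problem was solved under a convexity condition on the data by Hu, Ma and Shen \cite{HMS04}, who used a constant rank theorem. Ivaki \cite{Iva19} gave a parabolic proof under the strict form of that condition, and Sheng and Yi \cite{SY20} extended it to powers of $\sigma_k$. Ding and Li later treated more general curvature functions, first for isotropic speeds \cite{DL20} and then for anisotropic speeds away from the scale-invariant case \cite{DL22}. The purpose of this note is to simplify the proof of the convergence theorems of \cite{SY20}.

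Throughout, $n\ge2$, $1\le k\le n$, and $f$ is a smooth positive function on $S^n$. We call a hypersurface of $\R^{n+1}$, or its support function, \emph{admissible} if the hypersurface is smooth, closed and uniformly convex and has the origin in its interior. Starting from an admissible $M_0$, consider
\begin{equation}\label{flow}
\partial_tX=f(\nu)\langle X,\nu\rangle^\alpha\sigma_k^\beta\,\nu ,
\end{equation}
where $\nu$ is the outer unit normal and $\sigma_k$ is evaluated at the principal radii. We assume
\begin{equation}\label{range}
\beta>0,\qquad \alpha\le0,\qquad q:=1-k\beta-\alpha\ge0 .
\end{equation}
This contains the range $\beta>1/k$, $\alpha\le1-k\beta$ of \cite{SY20}. Let $U(\cdot,t)$ be the support function of $M_t$, and put $\gamma=\binom nk^\beta$.

\begin{theorem}\label{main1}
Assume \eqref{range} and $f\equiv1$. Then \eqref{flow} has a unique admissible solution for all $t\ge0$. Set $\phi=e^{\gamma t}$ if $q=0$ and $\phi=(1+q\gamma t)^{1/q}$ if $q>0$. There are $r,\delta>0$, with $r=1$ if $q>0$, such that
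\[
\|U/\phi-r\|_{C^j(S^n)}\le C_j\,\phi^{-\delta}\qquad\text{for all }j\ge0.
\]
Thus $\phi^{-1}M_t$ tends smoothly to a sphere centred at the origin, exponentially in the rescaled time $\log\phi$.
\end{theorem}

For general $f$ we normalise as in \cite{SY20}, by
\begin{equation}\label{scale}
R(t)^{k+1}=\frac1{|S^n|}\int_{S^n}U\sigma_k\,dx,\qquad u=\frac UR,\qquad \tau=\int_0^tR^{-q}\,dt .
\end{equation}
Then $u$ belongs to the class $\mathcal K$ of admissible functions with $\int_{S^n}u\sigma_k\,dx=|S^n|$. The self-similar solutions of \eqref{flow} satisfy
\begin{equation}\label{soliton}
fu^{\alpha-1}\sigma_k^\beta=c
\end{equation}
for a constant $c>0$. The associated functional, which goes back to Andrews \cite{And97}, is
\[
\mathcal J(u)=\int_{S^n}u\sigma_k\,(fu^{\alpha-1}\sigma_k^\beta)^{-1/\beta}\,dx .
\]

\begin{theorem}\label{main2}
Assume \eqref{range}, and suppose that $g=f^{1/(1+k\beta-\alpha)}$ satisfies $\nabla^2g+gI>0$. Then \eqref{flow} has a unique admissible solution for all $t\ge0$. Moreover $\tau\to\infty$ as $t\to\infty$, and for some $\delta>0$,
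\begin{equation}\label{rate}
\|u(\cdot,\tau)-u_\infty\|_{C^j(S^n)}\le C_je^{-\delta\tau}\qquad\text{for all }j\ge0.
\end{equation}
The limit $u_\infty$ is the only element of $\mathcal K$ that solves an equation of the form \eqref{soliton}, and it minimises $\mathcal J$ on $\mathcal K$.
\end{theorem}

\begin{theorem}\label{main3}
Assume \eqref{range} and $k=n$. Then the conclusions of Theorem \ref{main2} hold for every smooth positive $f$.
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{SY20}. We do not discuss the range $\alpha>1-k\beta$, which is the subject of Theorem 1.4 there.

\begin{remark}\rm
The proof differs from the earlier ones in four places.
\begin{enumerate}
\item The global term of the normalised flow is an average of $Q=fu^{\alpha-1}\sigma_k^\beta$. So the maximum principle bounds both at once. In \cite{SY20} the global term is bounded first, through a family of integral quantities and the Alexandrov--Fenchel inequality.
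\item The estimate for $|\nabla\log u|$ used in \cite{HMS04,Iva19,SY20} is replaced by Lemma \ref{ratio}, an elementary fact about a single convex body. Its proof does not differentiate the equation.
\item The function $g$ is a weighted geometric mean of the speed, the support function and a concave function of the curvatures. This disposes of all the gradient terms in the curvature estimate for Theorem \ref{main2}. One lemma serves all three theorems.
\item The oscillation of $Q$ decays exponentially, so the whole flow converges directly. No subsequences are taken, and $\mathcal J$ is needed only for the assertion about $\mathcal J$.
\end{enumerate}
\end{remark}

\begin{remark}\rm
Several ingredients are borrowed. The evolution equation of $Q$ and the test function $\kappa_{\max}/u$ appear in \cite{Iva19,SY20}, and the use of inverse concavity goes back to \cite{Urb91}. For $k=n$, dividing the curvature by a large power of $u$ is an idea of Bryan, Ivaki and Scheuer \cite[Lemma 8]{BIS19}. The barrier in Lemma \ref{ratio} is of Hopf's classical type, and the regularity argument follows Andrews \cite[Section 4]{And04}. For $q>0$, our convergence argument is the analogue of one given by H.~Sheng, W.~Sheng and Yang \cite{SSY26} for a contracting flow. For $q=0$ we apply a Harnack inequality to the speed, as Cao \cite{Cao85} did for the K\"ahler--Ricci flow.
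\end{remark}

Section 2 contains three lemmas on support functions and derives the normalised flow. The a priori estimates and long time existence are in Section 3. The theorems are proved in Section 4.

\section{Preliminary}

We work in orthonormal frames on $S^n$. For a positive function $v$ put
\begin{equation}\label{defA}
W_v=\nabla^2v+vI,\qquad A[v]=\frac{W_v}{v}=\nabla^2\log v+\nabla\log v\otimes\nabla\log v+I .
\end{equation}
Let $u$ be admissible. The point of the hypersurface with normal $x$ is $X(x)=u(x)x+\nabla u(x)$. The eigenvalues $\lambda_i$ of $W=W_u$ are the principal radii, and the eigenvalues $\kappa_i=1/\lambda_i$ of $B=W^{-1}$ are the principal curvatures. We write $\sigma_k=\sigma_k(W)$ and $\sigma_k^{ij}=\partial\sigma_k/\partial W_{ij}$. Subscripts on other functions, and subscripts after a comma, denote covariant derivatives.

The functions
\[
W\mapsto\sigma_k(W)^{1/k}\qquad\text{and}\qquad
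G(B)=\sigma_k(B^{-1})^{-1/k}=\Big(\frac{\sigma_n(B)}{\sigma_{n-k}(B)}\Big)^{1/k}
\]
are increasing, homogeneous of degree one and concave on positive definite matrices. Indeed, both are geometric means of quotients $\sigma_j/\sigma_{j-1}$, and these quotients are concave \cite{ML57,Dav57}.

\begin{lem}\label{touch}
Let $v,w,v^1,\dots,v^m$ be positive $C^2$ functions.
\begin{itemize}
\item[(i)] At a local maximum of $v/w$ we have $A[v]\le A[w]$.
\item[(ii)] If $\theta_l\ge0$ and $\sum\theta_l=1$, then $A\big[\prod(v^l)^{\theta_l}\big]\le\sum\theta_lA[v^l]$.
\end{itemize}
\end{lem}

\begin{proof}
Use the last expression in \eqref{defA}. In (i), $\nabla\log v=\nabla\log w$ and $\nabla^2\log v\le\nabla^2\log w$. Part (ii) is the convexity of the square.
\end{proof}

\begin{lem}\label{ratio}
If $u$ is admissible and $\sigma_k(A[u])\le\Lambda$, then
\[
\max u\le 2me^{2m}\min u,\qquad\text{where } m=1+2^{k-1}\Lambda .
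\]
\end{lem}

\begin{proof}
Let $u$ attain its maximum at $x^*$, and put $z(x)=\langle x,x^*\rangle$. Since $X(x^*)=u(x^*)x^*$, convexity gives $u\ge z\max u$. From $\nabla^2z=-zI$ and $|\nabla z|^2=1-z^2$, the eigenvalues of $A[e^{mz}]$ are
\[
1-mz\quad(n-1\text{ times})\qquad\text{and}\qquad 1-mz+m^2(1-z^2).
\]
Where $z\le\frac1{2m}$, the former are at least $\frac12$. The latter is at least $m$ there, because it is concave in $z$ and equals $m+1$ at $z=-1$ and $m^2+\frac14$ at $z=\frac1{2m}$. Hence $\sigma_k(A[e^{mz}])\ge2^{1-k}m>\Lambda$ on this set.

At a minimum point $x_0$ of $ue^{-mz}$, Lemma \ref{touch}(i) gives $A[e^{mz}]\le A[u]$. So $z(x_0)>\frac1{2m}$, and therefore
\[
\min u\ge e^{-2m}u(x_0)\ge\frac{e^{-2m}}{2m}\max u.\qedhere
\]
\end{proof}

The next lemma is Simons' identity in the Gauss map parametrisation.

\begin{lem}\label{simons}
Let $u$ be admissible and let $e_1,\dots,e_n$ diagonalise $W$ at $x_0$. Extend $e_1$ to a unit field $\xi$ by parallel transport along the geodesics from $x_0$, and set $b=B(\xi,\xi)$. Then at $x_0$, for each $i$,
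\begin{equation}\label{sim}
B_{i1,1}=\kappa_i(\log b)_i,\qquad B_{ii,11}+\kappa_i=\lambda_1\kappa_i^2A[b]_{ii}.
\end{equation}
\end{lem}

\begin{proof}
At $x_0$ we have $b=1/\lambda_1$, $b_i=B_{11,i}$ and $b_{ii}=B_{11,ii}$. The Codazzi equations say that $W_{ij,l}$ is totally symmetric. Together with $B_{ij,l}=-\kappa_i\kappa_jW_{ij,l}$, this gives the first identity. Differentiating $B=W^{-1}$ twice, we find
\[
\lambda_i^2B_{ii,11}=-W_{ii,11}+2\sum_l\kappa_lW_{1i,l}^2,\qquad
\lambda_1^2b_{ii}=-W_{11,ii}+2\sum_l\kappa_lW_{1i,l}^2 .
\]
The Ricci identity on $S^n$ gives $W_{ii,11}-\lambda_i=W_{11,ii}-\lambda_1$. Hence
\[
\lambda_i^2B_{ii,11}+\lambda_i=\lambda_1^2b_{ii}+\lambda_1=\lambda_1A[b]_{ii}.\qedhere
\]
\end{proof}

As usual (see \cite{Urb91}), the flow \eqref{flow} is equivalent to the scalar parabolic equation
\begin{equation}\label{scalar}
U_t=fU^\alpha\sigma_k(W_U)^\beta,
\end{equation}
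which has a unique admissible solution on a maximal interval $[0,T)$. For the normalised function $u$ of \eqref{scale}, put
\[
S=fu^\alpha\sigma_k^\beta,\qquad Q=\frac Su=fu^{-q}\sigma_k(A[u])^\beta,\qquad
\eta=\frac1{|S^n|}\int_{S^n}Q\,u\sigma_k\,dx .
\]
The tensor $\sigma_k^{ij}$ is divergence free by the Codazzi equations. Integration by parts thus gives $\frac d{dt}\int U\sigma_k(W_U)=(k+1)\int U_t\sigma_k(W_U)$. Since $U_t=R^{1-q}S$, it follows that
\begin{equation}\label{NF}
\frac{d}{d\tau}\log R=\eta,\qquad u_\tau=S-\eta u=(Q-\eta)u .
\end{equation}
Because $u\in\mathcal K$, the number $\eta$ is an average of $Q$. In particular,
\begin{equation}\label{avg}
Q_{\min}(\tau)\le\eta(\tau)\le Q_{\max}(\tau).
\end{equation}

\section{A priori estimates}

In this section we assume the hypotheses of Theorem \ref{main2} or Theorem \ref{main3}. The letter $C$ denotes positive constants that depend only on $n,k,\alpha,\beta,f$ and $M_0$.

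\begin{lem}\label{C0}
Along \eqref{NF}, $Q_{\max}$ is non-increasing and $Q_{\min}$ is non-decreasing. The quantities $Q$, $\eta$, $u$ and $\sigma_k$ lie between $C^{-1}$ and $C$, and $|\nabla u|\le C$.
\end{lem}

\begin{proof}
By \eqref{NF},
\[
\partial_\tau W_{ij}=(Q-\eta)W_{ij}+uQ_{ij}+u_iQ_j+u_jQ_i .
\]
Since $\sigma_k^{ij}W_{ij}=k\sigma_k$, differentiating $Q=fu^{\alpha-1}\sigma_k^\beta$ gives
\begin{equation}\label{Q}
Q_\tau=a^{ij}\Big(Q_{ij}+\frac2uu_iQ_j\Big)-qQ(Q-\eta),\qquad a^{ij}=\beta S\frac{\sigma_k^{ij}}{\sigma_k}.
\end{equation}
In view of \eqref{avg}, for almost every $\tau$,
\begin{equation}\label{ode}
Q_{\max}'\le-qQ_{\max}(Q_{\max}-\eta)\le0,\qquad
Q_{\min}'\ge qQ_{\min}(\eta-Q_{\min})\ge0 .
\end{equation}
This bounds $Q$ and $\eta$ on both sides.

At a spatial maximum of $u$ we have $A[u]\le I$, and so $Q\le\gamma fu^{-q}$. Thus $u^q\le C$ everywhere, and $\sigma_k(A[u])^\beta=Qu^q/f\le C$. Lemma \ref{ratio} now gives $\max u\le C\min u$. On the other hand,
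\[
|S^n|=\int_{S^n}u\sigma_k\,dx=\int_{S^n}(Q/f)^{1/\beta}u^\ell\,dx,\qquad \ell:=1+\frac{1-\alpha}\beta>0,
\]
so $\min u\le C$ and $\max u\ge C^{-1}$. This bounds $u$, and hence $\sigma_k$, on both sides. Finally, $|\nabla u|\le|X|\le\max u$.
\end{proof}

\begin{lem}\label{C2}
Along \eqref{NF}, the principal radii satisfy $C^{-1}\le\lambda_i\le C$.
\end{lem}

\begin{proof}
Since $\lambda_{\max}\lambda_{\min}^{k-1}\le\sigma_k\le C$, it suffices to bound $\kappa_{\max}$ from above. Take $N=1$ in the setting of Theorem \ref{main2}. In the setting of Theorem \ref{main3}, take $N\ge1$ with $\nabla^2\log f\ge-\beta NI$.

Suppose that the maximum of $\kappa_{\max}/u^N$ over $S^n\times[0,\tau']$ is attained at $(x_0,\tau_0)$ with $\tau_0>0$. Diagonalise $W$ there so that $\kappa_1=\kappa_{\max}$, and define $b$ as in Lemma \ref{simons}, with $\xi$ independent of time. As $b\le\kappa_{\max}$, the smooth function $b/u^N$ also has a maximum at $(x_0,\tau_0)$. We claim that at this point
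\begin{equation}\label{claim}
A[S]_{11}\ge C^{-1}-C\,\frac{\lambda_1}u .
\end{equation}
Granting this, we use $\partial_\tau W=SA[S]-\eta W$ and $S=Qu$ to obtain
\begin{align*}
0\le\partial_\tau\log\frac b{u^N}&=\eta-\kappa_1SA[S]_{11}-N(Q-\eta)\\
&\le(N+1)\eta+CQ-C^{-1}Qu\,\kappa_1 .
\end{align*}
By Lemma \ref{C0}, $\kappa_1\le C$ at $(x_0,\tau_0)$, and the lemma follows. It remains to prove \eqref{claim}.

\smallskip
\emph{Case 1: $W_g>0$ and $N=1$.} Lemma \ref{touch}(i) gives $A[b]_{ii}\le A[u]_{ii}=\lambda_i/u$. Regard $G=G(B)$ as a function on $S^n$. At $x_0$ the matrix $G^{ij}=\partial G/\partial B_{ij}$ is diagonal and positive, and $\sum_iG^{ii}\kappa_i=G$. Concavity and \eqref{sim} yield
\[
G_{11}+G\le\sum_iG^{ii}(B_{ii,11}+\kappa_i)
=\lambda_1\sum_iG^{ii}\kappa_i^2A[b]_{ii}\le\frac{\lambda_1}u\,G .
\]
That is, $A[G]_{11}\le\lambda_1/u$. With $s=1+k\beta-\alpha$, the definition of $S$ reads
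\[
g=S^{1/s}\,u^{-\alpha/s}\,G^{k\beta/s}.
\]
The three exponents are non-negative and add up to one. By Lemma \ref{touch}(ii),
\[
sA[g]_{11}\le A[S]_{11}-\alpha A[u]_{11}+k\beta A[G]_{11}
\le A[S]_{11}+(k\beta-\alpha)\frac{\lambda_1}u .
\]
Since $A[g]\ge C^{-1}I$, this is \eqref{claim}.

\smallskip
\emph{Case 2: $k=n$.} At the maximum point, $(\log b)_{ii}\le N(\log u)_{ii}\le N(\lambda_i/u-1)$. In the formula for the second derivative of $\log\det B$, we keep only the squares with $j=1$ and apply \eqref{sim}:
\begin{align*}
(\log\det B)_{11}&=\sum_i\lambda_iB_{ii,11}-\sum_{i,j}\lambda_i\lambda_jB_{ij,1}^2\\
&\le\lambda_1\sum_i\kappa_i\big(A[b]_{ii}-(\log b)_i^2\big)-n\\
&=\lambda_1\sum_i\kappa_i\big((\log b)_{ii}+1\big)-n
\ \le\ nN\frac{\lambda_1}u-N .
\end{align*}
The last step uses $N\ge1$ and $\lambda_1\sum_i\kappa_i\ge1$. Now $\log S=\log f+\alpha\log u-\beta\log\det B$. Since $\alpha\le0$ and $(\log u)_{11}\le\lambda_1/u$, we get
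\[
A[S]_{11}\ge1+(\log S)_{11}\ge1+(\log f)_{11}+\beta N-(n\beta N-\alpha)\frac{\lambda_1}u .
\]
By the choice of $N$, this gives \eqref{claim}.
\end{proof}

When $k\beta>1$, equation \eqref{scalar} is not concave in $\nabla^2U$, so we spell out the passage to higher estimates. We use two classical results.

\smallskip\noindent
(KS) \emph{Krylov--Safonov} \cite{KS80}, \cite[Chapter VII]{Lie96}. Let $v$ be a smooth solution of $v_\tau=a^{ij}v_{ij}+d^iv_i+h$ on $S^n\times[0,2\varepsilon]$, where $\Lambda^{-1}I\le(a^{ij})\le\Lambda I$ and $|d|\le\Lambda$. There are $\theta\in(0,1)$ and $C'>1$, depending only on $n,\Lambda,\varepsilon$, such that
\[
\|v\|_{C^\theta(S^n\times[\varepsilon,2\varepsilon])}\le C'(\sup|v|+\sup|h|).
\]
If $h=0$ and $v\ge0$, then also $\max v(\cdot,\varepsilon)\le C'\min v(\cdot,2\varepsilon)$.

\smallskip\noindent
(EKC) \emph{Evans--Krylov--Caffarelli} \cite[Theorems 6.6 and 8.1]{CC95}. Let $F$ be a concave, uniformly elliptic function of symmetric matrices, invariant under orthogonal conjugation. Suppose that $v$ is smooth and $F(W_v)=\psi$ on $S^n$, with $\|v\|_{C^2}+\|\psi\|_{C^\theta}\le\Lambda$. Then $\|v\|_{C^{2,\theta'}}\le C'$, where $\theta'\in(0,1)$ and $C'$ depend only on $n,F,\theta,\Lambda$.

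\begin{lem}\label{smooth}
The solution exists for all $t\ge0$, and $\tau$ ranges over $[0,\infty)$. For each $j$, the norm $\|u(\cdot,\tau)\|_{C^j(S^n)}$ is bounded independently of $\tau$.
\end{lem}

\begin{proof}
The solution is smooth up to $\tau=0$, so we need only consider times bounded away from $0$. By Lemmas \ref{C0} and \ref{C2}, (KS) applies to \eqref{Q} and gives a H\"older bound for $Q$ in space and time. On each time slice,
\[
\sigma_k(W_u)^{1/k}=(Qu^{1-\alpha}/f)^{1/(k\beta)},
\]
and the right side is bounded in $C^\theta$. Let $F$ be the infimum of the tangent planes of $\sigma_k^{1/k}$ over $\{C^{-1}I\le W\le CI\}$. It is concave and uniformly elliptic, and it agrees with $\sigma_k^{1/k}$ on that set. So (EKC) bounds $u(\cdot,\tau)$ in $C^{2,\theta'}$.

Since $|u_\tau|\le C$, interpolation shows that $\nabla^2u$ is also uniformly H\"older continuous in $\tau$. The same then holds for $\eta$. Differentiating \eqref{NF} in space and applying the linear Schauder estimates repeatedly, we obtain all higher bounds.

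Suppose that the range of $\tau$ were bounded. By \eqref{NF}, $R$ would stay between positive constants and $T$ would be finite. Then $U=Ru$ would converge smoothly to an admissible function as $t\to T$, contradicting maximality. Hence $\tau$ ranges over $[0,\infty)$. As $R$ is increasing, $T=\int_0^\infty R^q\,d\tau=\infty$.
\end{proof}

\section{Proof of Theorem \ref{main1}, Theorem \ref{main2} and Theorem \ref{main3}}

\begin{lem}\label{decay}
The oscillation $\omega=Q_{\max}-Q_{\min}$ satisfies $\omega(\tau)\le Ce^{-\delta\tau}$ for some $\delta>0$.
\end{lem}

\begin{proof}
If $q>0$, then \eqref{ode} gives $\omega'\le-qQ_{\min}(0)\,\omega$.

If $q=0$, fix $\tau$. After time $\tau$, the function $Q-Q_{\min}(\tau)$ is a non-negative solution of the homogeneous linear equation \eqref{Q}. Put $D=Q_{\max}(\tau+1)-Q_{\min}(\tau)$, so that $D\le\omega(\tau)$. By (KS), $Q_{\min}(\tau+2)\ge Q_{\min}(\tau)+D/C'$. Therefore
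\[
\omega(\tau+2)\le Q_{\max}(\tau+1)-Q_{\min}(\tau+2)\le(1-1/C')D\le(1-1/C')\,\omega(\tau).
\]
Iterating this proves the lemma.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{main2} and \ref{main3}]
Long time existence is Lemma \ref{smooth}. By \eqref{NF}, \eqref{avg} and Lemma \ref{decay},
\[
|\partial_\tau\log u|=|Q-\eta|\le\omega\le Ce^{-\delta\tau}.
\]
So $u$ converges uniformly and exponentially to a positive function $u_\infty$. Lemma \ref{smooth} and the interpolation inequality $\|v\|_{C^j}^2\le C_j\|v\|_{C^0}\|v\|_{C^{2j}}$ give \eqref{rate}, with $\delta$ halved. By Lemma \ref{C2}, $u_\infty\in\mathcal K$. Since $\omega\to0$, it solves \eqref{soliton}.

Uniqueness follows from the usual comparison argument (cf.\ \cite{HMS04,SY20}). Let $v,w\in\mathcal K$ solve \eqref{soliton} with constants $c_v,c_w$. Let $\mu_+$ and $\mu_-$ be the maximum and minimum of $v/w$. Write the equation as $fv^{-q}\sigma_k(A[v])^\beta=c_v$, and likewise for $w$. Lemma \ref{touch}(i) at the two extremal points gives
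\[
c_v\mu_+^q\le c_w\le c_v\mu_-^q .
\]
Hence $c_v\mu_+^q=c_w$, and $\mu_+w$ solves the same equation as $v$. The difference $\mu_+w-v$ is then a non-negative solution of a linear elliptic equation, and it vanishes somewhere. By the strong maximum principle it vanishes identically. The normalisation forces $\mu_+=1$.

Finally, $\mathcal J(u)=\int_{S^n}f^{-1/\beta}u^\ell\,dx$, with $\ell$ as in the proof of Lemma \ref{C0}. Since $\int_{S^n}(Q-\eta)u\sigma_k\,dx=0$,
\[
\frac{d\mathcal J}{d\tau}=\ell\int_{S^n}\big(Q^{-1/\beta}-\eta^{-1/\beta}\big)(Q-\eta)\,u\sigma_k\,dx\le0 .
\]
The flow starting from any $v\in\mathcal K$ converges to the same limit $u_\infty$. Thus $\mathcal J(u_\infty)\le\mathcal J(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Theorem \ref{main2} applies with $g\equiv1$. Constants solve \eqref{soliton}, so $u_\infty$ is constant by uniqueness. In view of $U/\phi=(R/\phi)u$ and \eqref{rate}, it suffices to show that $e^{-\tau}$ is bounded by a multiple of a negative power of $\phi$, and that $R/\phi$ tends to a positive limit at such a rate.

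If $q=0$, then $\tau=t=\gamma^{-1}\log\phi$, and $Q\to\gamma$ exponentially by \eqref{rate}. Hence $\frac d{dt}\log(R/\phi)=\eta-\gamma$ decays exponentially, as required.

If $q>0$, then \eqref{scalar} reads $(U^q)_t=q\,\sigma_k(A[U])^\beta$. The right side is at most $q\gamma$ at a spatial maximum of $U$, and at least $q\gamma$ at a spatial minimum. Thus $|U^q-\phi^q|\le C$, and so $U/\phi=1+O(\phi^{-q})$. In particular $\phi\le CR$. Also $R\le Ce^{C\tau}$ by \eqref{NF}, so $e^{-\tau}\le C\phi^{-1/C}$. Consequently
\[
\frac R\phi=\frac{U/\phi}{u}=\frac1{u_\infty}+O(\phi^{-\delta})
\]
for some $\delta>0$. This gives the assertion with $r=1$.
\end{proof}

\end{document}
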